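\documentclass{amsart}

\usepackage{amssymb,bm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\bfi}{{\bm i}}
\newcommand{\bfj}{{\bm j}}
\newcommand{\bfn}{{\bm n}}
\newcommand{\bfu}{{\bm u}}
\newcommand{\bfv}{{\bm v}}
\newcommand{\bftheta}{{\bm\theta}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of the rank-metric Alon--F\"uredi theorem]{A short proof
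of the rank-metric Alon--F\"uredi theorem and of its sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  This note gives a short proof of a theorem of Augot, Couvreur, Lavauzelle and
  Neri, which determines the least rank of a nonzero $\bftheta$-polynomial of
  bounded degree over an abelian Galois extension. Both the lower bound and its
  sharpness come from the fact that a homogeneous linear system with more
  unknowns than equations has a nonzero solution. No Moore matrix, Dickson
  matrix, Gr\"obner basis or trace duality is needed, and only textbook facts
  are quoted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}
Let $\LL/\K$ be a finite Galois extension with group $G$. An $\LL$-linear
combination of elements of $G$ is a $\K$-linear map on $\LL$, and so it has a
rank. If $G=\langle\theta\rangle$ is cyclic of order $n$, a nonzero polynomial
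of degree $r<n$ in $\theta$ has rank at least $n-r$. This is the inequality
behind Gabidulin codes \cite{Del,Gab,Gur,ALR}.

Augot, Couvreur, Lavauzelle and Neri extended it to all abelian groups
\cite[\S7.2]{ACLN}. Their bound has the same form as the bound of Alon and
F\"uredi \cite{AF} on the number of nonzero values of a polynomial on a grid.
They also showed that it is attained, which gives the minimum distance of their
rank-metric Reed--Muller codes \cite[\S8.2]{ACLN}.

The proofs that we know all begin by identifying the rank over $\K$ with a
dimension over $\LL$. The first proof in \cite{ACLN} identifies it with the rank
of a Dickson matrix, and then finds a triangular submatrix. The second
\cite[Appendix~A]{ACLN} identifies it with the codimension of a left
annihilator, by way of Moore matrices and a trace argument, and then uses a
Gr\"obner basis in a skew polynomial ring. Both finish with an optimisation
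lemma of Clark, Forrow and Schmitt \cite[Lemma~2.2]{CFS}. Sharpness is proved by
composing annihilator polynomials from several cyclic subextensions and finding
a direct sum of subspaces in the kernel.

Later, Couvreur and Pratihar \cite{CP} used trace-dual bases to factor the
Dickson matrix into two Moore matrices, with decoding in view. Neri and Zampella
\cite{NZ} recently extended the theorem to the sum-rank metric. They too go
through rank identities for Dickson and Moore matrices, and attain the bound
with products of univariate factors.

\subsection{Overview.}
We show that no rank identity is required. If $P$ had too small a rank, then
counting unknowns would give a nonzero $Q$, with small exponents, which vanishes
on the image of $P$. But one coefficient of $Q\circ P$ is a product of two
nonzero elements of $\LL$. For sharpness, we compose a trace map with a single
polynomial in one automorphism, given by the same count. The optimisation lemma
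is obtained from one application of the inequality of arithmetic and geometric
means.

Some of these ideas are borrowed. The intermediate bound \eqref{eq:footprint} is
the rank analogue of the footprint bound \cite{GH}. It appears in \cite{ACLN},
as does the use of leading terms to see that a product is nonzero, and the
appendix of that paper is the closest antecedent of our lower bound. The
polynomial $Q$ is an error locator in the sense of \cite{Pel,MPP}, and producing
it by counting unknowns is the usual first step of the polynomial method, as in
\cite{Dvi}. Our proof of Lemma~\ref{lem:product} specialises the tangent-line
proof of Karamata's inequality \cite{Kar}. The contribution of this note is to
reach the theorem without the structure theory on which the earlier proofs rest,
and to give a simpler extremal construction.

\subsection{Organisation.}
Section~\ref{sec:prelim} fixes the setting. The lower bound is proved in
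Section~\ref{sec:AF}, and its sharpness in Section~\ref{sec:RM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $\K$ is an arbitrary field and $\LL/\K$ is a Galois extension with
group
\[
  G=\langle\theta_1\rangle\times\cdots\times\langle\theta_m\rangle,
\]
where $\theta_i$ has order $n_i$ and $n_1\geq\cdots\geq n_m\geq2$. We keep the
notation of \cite{ACLN}. Thus $\bfn=(n_1,\dots,n_m)$ and
$\Delta(\bfn)=\prod_{i=1}^m\{0,\dots,n_i-1\}$, and for $\bfi\in\N^m$ we put
$|\bfi|=i_1+\cdots+i_m$ and
$\bftheta^\bfi=\theta_1^{i_1}\cdots\theta_m^{i_m}$. The map
$\bfi\mapsto\bftheta^\bfi$ is a bijection from $\Delta(\bfn)$ to $G$.

Fix an integer $r$ with $0\leq r\leq\sum_{i=1}^m(n_i-1)$. Write
\[
  r=\sum_{i=s+1}^m(n_i-1)+\ell,\quad 1\leq s\leq m,\quad 0\leq\ell<n_s,
  \qquad\text{and set}\qquad
  d(r,\bfn)\coloneqq(n_s-\ell)\prod_{i=1}^{s-1}n_i .
\]
The only ambiguity in $(s,\ell)$ is between $(s,n_s-1)$ and $(s-1,0)$. These
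pairs give the same $d(r,\bfn)$, and either may be used below.

\subsection{\texorpdfstring{$\theta$}{theta}-polynomials}
We use two textbook theorems of Artin: the elements of $G$ are linearly
independent over $\LL$ as maps $\LL\to\LL$ \cite[Ch.~VI, Theorem~4.1]{Lang}, and
the fixed field of a subgroup $H\subseteq G$ satisfies $[\LL:\LL^H]=|H|$
\cite[Ch.~VI, Theorem~1.8]{Lang}.

\begin{definition}
  A \emph{$\bftheta$-polynomial} is a map
  $P=\sum_{\bfi\in\Delta(\bfn)}a_\bfi\bftheta^\bfi$ from $\LL$ to $\LL$, where
  $a_\bfi\in\LL$. It is $\K$-linear, and its \emph{rank} is
  $\rk(P)\coloneqq\dim_\K P(\LL)$. By the independence of the elements of $G$,
  the map $P$ determines its coefficients. If $P\neq0$, its \emph{degree}
  $\deg_\bftheta(P)$ is the largest $|\bfi|$ such that $a_\bfi\neq0$.
\end{definition}

\begin{lemma}\label{lem:count}
  Let $S\subseteq G$ and $w_1,\dots,w_t\in\LL$, with $0\leq t<|S|$. Then some
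  nonzero $\bftheta$-polynomial $Q=\sum_{g\in S}b_gg$ vanishes at
  $w_1,\dots,w_t$.
\end{lemma}

\begin{proof}
  The conditions $\sum_{g\in S}b_g\,g(w_k)=0$ are $t$ homogeneous linear
  equations over $\LL$ in $|S|$ unknowns.
\end{proof}

\section{The Alon--F\"uredi theorem for
  \texorpdfstring{$\theta$}{theta}-polynomials}\label{sec:AF}

We first prove the numerical inequality, which is a form of
\cite[Lemma~2.2]{CFS}.

\begin{lemma}\label{lem:product}
  If $\bfu\in\Delta(\bfn)$ and $|\bfu|\leq r$, then
  $\prod_{i=1}^m(n_i-u_i)\geq d(r,\bfn)$.
\end{lemma}

\begin{proof}
  Sort the numbers $n_j-u_j$ as $x_1\geq\cdots\geq x_m\geq1$. Only those with
  $j<i$ can exceed $n_i$, so $x_i\leq n_i$. Put
  $(y_1,\dots,y_m)=(n_1,\dots,n_{s-1},n_s-\ell,1,\dots,1)$. For $i<s$ we have
  $y_i\geq x_i\geq x_s$, and for $i>s$ we have $y_i\leq x_i\leq x_s$. Comparing
  term by term,
  \[
    \sum_{i=1}^m\frac{y_i-x_i}{x_i}\;\leq\;\sum_{i=1}^m\frac{y_i-x_i}{x_s}
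    \;=\;\frac{|\bfu|-r}{x_s}\;\leq\;0 .
  \]
  So the positive numbers $y_i/x_i$ have arithmetic mean at most $1$, and hence
  geometric mean at most $1$. That is,
  $\prod_ix_i\geq\prod_iy_i=d(r,\bfn)$.
\end{proof}

\begin{theorem}[{\cite[\S7.2]{ACLN}}]\label{thm:AF}
  Every nonzero $\bftheta$-polynomial $P$ with $\deg_\bftheta(P)\leq r$
  satisfies
  \[
    \rk(P)\geq(n_s-\ell)\prod_{i=1}^{s-1}n_i .
  \]
\end{theorem}

\begin{proof}
  Let $\prec$ be the lexicographic order on $\N^m$. Write
  $P=\sum_{\bfi\in\Delta(\bfn)}a_\bfi\bftheta^\bfi$, and let $\bfu$ be the
  largest exponent for $\prec$ with $a_\bfu\neq0$. Since $|\bfu|\leq r$, by
  Lemma~\ref{lem:product} it suffices to show that
  \begin{equation}\label{eq:footprint}
    \rk(P)\geq\prod_{i=1}^m(n_i-u_i)=|\Delta(\bfn-\bfu)| .
  \end{equation}
  Suppose not. Lemma~\ref{lem:count} gives a nonzero
  $Q=\sum_{\bfj\in\Delta(\bfn-\bfu)}b_\bfj\bftheta^\bfj$ which vanishes on a
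  $\K$-basis of $P(\LL)$. As $Q$ is $\K$-linear,
  \[
    0=Q\circ P=\sum_{\bfi,\bfj}b_\bfj\,\bftheta^\bfj(a_\bfi)\,
    \bftheta^{\bfi+\bfj}.
  \]
  Let $\bfv$ be the largest exponent for $\prec$ with $b_\bfv\neq0$, and note
  that $\bfu+\bfv\in\Delta(\bfn)$. Every nonzero term of the sum with
  $(\bfi,\bfj)\neq(\bfu,\bfv)$ has $\bfi+\bfj\prec\bfu+\bfv$. This remains true
  when $\bfi+\bfj$ is reduced modulo $\bfn$ into $\Delta(\bfn)$, because no
  coordinate increases. So the coefficient of $\bftheta^{\bfu+\bfv}$ in
  $Q\circ P$ is $b_\bfv\,\bftheta^\bfv(a_\bfu)\neq0$, which contradicts the
  independence of the elements of $G$.
\end{proof}

\begin{remark}
  The proof works unchanged with any monomial order in place of $\prec$. It
  therefore also gives the refinement remarked on after the theorem in
  \cite[\S7.2]{ACLN}.
\end{remark}

\begin{example}
  Let $\K=\Q$ and $\LL=\Q(\sqrt2,\sqrt3)$, so that $\bfn=(2,2)$. Take
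  $P=a\,\mathrm{Id}+b\,\theta_1+c\,\theta_2$ with $b\neq0$. If the image of $P$
  were a line $\Q w$, then $Q=w\,\theta_2-\theta_2(w)\,\mathrm{Id}$ would vanish
  on it. But the coefficient of $\theta_1\theta_2$ in $Q\circ P$ is
  $w\,\theta_2(b)\neq0$. Hence $\rk(P)\geq2$.
\end{example}

The rank analogue of the Schwartz--Zippel lemma follows as in \cite{ACLN}.

\begin{corollary}
  Every nonzero $\bftheta$-polynomial $P$ satisfies
  $\dim_\K\ker(P)\leq\deg_\bftheta(P)\,n_1\cdots n_{m-1}$.
\end{corollary}

\begin{proof}
  If $\deg_\bftheta(P)\geq n_m$, the right-hand side is at least $[\LL:\K]$.
  Otherwise apply Theorem~\ref{thm:AF} with $s=m$ and
  $r=\ell=\deg_\bftheta(P)$.
\end{proof}

\section{Minimum distance of
  \texorpdfstring{$\theta$}{theta}-Reed--Muller codes}\label{sec:RM}

\begin{definition}
  The code $\RM_\bftheta(r,\bfn)$ consists of $0$ and the
  $\bftheta$-polynomials of degree at most $r$. Its \emph{minimum rank distance}
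  is the least rank of a nonzero element.
\end{definition}

\begin{theorem}[{\cite[\S8.2]{ACLN}}]\label{thm:distance}
  The minimum rank distance of $\RM_\bftheta(r,\bfn)$ is
  \[
    d(r,\bfn)=\min\Big\{\prod_{i=1}^m(n_i-u_i)\;\Big|\;
    \bfu\in\Delta(\bfn),\ |\bfu|\leq r\Big\}.
  \]
\end{theorem}

\begin{proof}
  The two expressions agree, since equality holds in Lemma~\ref{lem:product} for
  $\bfu=(0,\dots,0,\ell,n_{s+1}-1,\dots,n_m-1)$.

  \smallskip\noindent\emph{Lower bound.} This is Theorem~\ref{thm:AF}.

  \smallskip\noindent\emph{Upper bound.} Let $\F$ be the fixed field of
  $H=\langle\theta_{s+1},\dots,\theta_m\rangle$, and let $\E\subseteq\F$ be that
  of $\langle\theta_s,\dots,\theta_m\rangle$. Then $[\F:\E]=n_s$ and
  $[\E:\K]=n_1\cdots n_{s-1}$. By Lemma~\ref{lem:count}, some nonzero
  $Q=\sum_{j=0}^{\ell}b_j\theta_s^j$ vanishes at $\ell$ elements of $\F$ chosen
  linearly independent over $\E$. Since $\theta_s$ fixes $\E$, the map $Q$ is
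  $\E$-linear, and so $\dim_\E Q(\F)\leq n_s-\ell$. Now put
  \[
    P\coloneqq Q\circ\sum_{h\in H}h
    =\sum_{j=0}^{\ell}\sum_{h\in H}b_j\,\theta_s^jh .
  \]
  The automorphisms $\theta_s^jh$ are distinct and have degree at most $r$, so
  $P$ is a nonzero element of $\RM_\bftheta(r,\bfn)$. The map $\sum_{h\in H}h$
  takes its values in $\F$. Hence $P(\LL)\subseteq Q(\F)$, and
  $\rk(P)\leq(n_s-\ell)[\E:\K]=d(r,\bfn)$.
\end{proof}

\section{Conclusion and open problems}

One count of unknowns yields both the rank-metric Alon--F\"uredi bound and a
$\bftheta$-polynomial that attains it, over every field and in every degree. Two
questions are not addressed by this argument. The first is to describe all the
codewords of minimum rank. The second is to find the right analogue of
Theorem~\ref{thm:distance} for an arbitrary Galois group.
Lemma~\ref{lem:count} holds for any group, so for the lower bound the task is to
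find a large set $S\subseteq G$ such that $Q\circ P\neq0$ for every nonzero $Q$
supported on $S$.

\begin{thebibliography}{99}

\bibitem{AF}
N.~Alon and Z.~F\"uredi.
Covering the cube by affine hyperplanes.
\emph{European J. Combin.}, 14:79--83, 1993.

\bibitem{ACLN}
D.~Augot, A.~Couvreur, J.~Lavauzelle, and A.~Neri.
Rank-metric codes over arbitrary Galois extensions and rank analogues of
Reed--Muller codes.
\emph{SIAM J. Appl. Algebra Geom.}, 5:165--199, 2021.
Section numbers refer to arXiv:2006.14489.

\bibitem{ALR}
D.~Augot, P.~Loidreau, and G.~Robert.
Generalized Gabidulin codes over fields of any characteristic.
\emph{Des. Codes Cryptogr.}, 86:1807--1848, 2018.

\bibitem{CFS}
P.~L. Clark, A.~Forrow, and J.~R. Schmitt.
Warning's second theorem with restricted variables.
\emph{Combinatorica}, 37:397--417, 2017.

\bibitem{CP}
A.~Couvreur and R.~Pratihar.
Decoding rank metric Reed--Muller codes.
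arXiv:2501.04766, 2025.

\bibitem{Del}
P.~Delsarte.
Bilinear forms over a finite field, with applications to coding theory.
\emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

\bibitem{Dvi}
Z.~Dvir.
On the size of Kakeya sets in finite fields.
\emph{J. Amer. Math. Soc.}, 22:1093--1097, 2009.

\bibitem{Gab}
E.~M. Gabidulin.
Theory of codes with maximum rank distance.
\emph{Problems Inform. Transmission}, 21:1--12, 1985.

\bibitem{GH}
O.~Geil and T.~H{\o}holdt.
Footprints or generalized Bezout's theorem.
\emph{IEEE Trans. Inform. Theory}, 46:635--641, 2000.

\bibitem{Gur}
R.~M. Guralnick.
Invertible preservers and algebraic groups.
\emph{Linear Algebra Appl.}, 212/213:249--257, 1994.

\bibitem{Kar}
J.~Karamata.
Sur une in\'egalit\'e relative aux fonctions convexes.
\emph{Publ. Math. Univ. Belgrade}, 1:145--148, 1932.

\bibitem{Lang}
S.~Lang.
\emph{Algebra}. Revised third edition, Springer, 2002.

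\bibitem{MPP}
U.~Mart\'{\i}nez-Pe\~nas and R.~Pellikaan.
Rank error-correcting pairs.
\emph{Des. Codes Cryptogr.}, 84:261--281, 2017.

\bibitem{NZ}
A.~Neri and G.~Zampella.
Sum-rank analogues of Reed--Muller codes over Abelian Galois extensions.
arXiv:2610.31358, 2026.

\bibitem{Pel}
R.~Pellikaan.
On decoding by error location and dependent sets of error positions.
\emph{Discrete Math.}, 106/107:369--381, 1992.

\end{thebibliography}

\end{document}
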